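\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MN}{M_N(\mathbb{C})}
\newcommand{\wM}{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the ladder relations]{A short proof of the ladder relations for a class of matrix valued orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dea\~no, Eijsvoogel and Rom\'an found explicit ladder relations for the matrix valued orthogonal polynomials (MVOPs) of any weight for which $\D=\partial_x+A$ has adjoint $-\D+v'(x)$, with $A$ a constant matrix and $v$ a scalar polynomial. We prove their theorem, under the same hypothesis, by showing that a single polynomial is orthogonal to itself. The lowering and the raising relation are obtained together, without the theory of Fourier algebras and without computing any expansion coefficient. The result applies to the weights $e^{-v(x)}e^{xA}e^{xA^\ast}$ on the real line.
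\end{abstract}

\maketitle

\section{Introduction}

The theory of matrix valued orthogonal polynomials (MVOPs) goes back to Krein, and an account of its foundations can be found in \cite{DPS}. One of its recurring questions is which differential identities of scalar orthogonal polynomials survive when the coefficients no longer commute. Ladder relations are a basic instance. In the scalar case they lead to differential equations for the polynomials \cite{CI} and to discrete Painlev\'e equations for the recurrence coefficients \cite{VA}.

For matrix weights, lowering and raising operators were constructed by A.~Dur\'an and M.~Ismail \cite{DI}, and were later derived from a Riemann--Hilbert problem in \cite{GIM}. A.~Dea\~no, B.~Eijsvoogel and P.~Rom\'an \cite{DER} took a different route, through the Fourier algebras of Casper and Yakimov \cite{CY}. Their main theorem gives the action of a first order differential operator on the MVOPs explicitly in terms of the three-term recurrence relation. The method has since been carried over to discrete weights \cite{EMR} and to Laguerre-type weights \cite{GR}. The aim of this note is to give a simpler proof of that theorem.

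Let $W$ be a positive definite $N\times N$ matrix weight on a finite or infinite interval $(a,b)$, with finite moments of all orders. For $F,G\in\MN[x]$ we write
\[
\langle F,G\rangle=\int_a^b F(y)W(y)G(y)^\ast\,dy .
\]
Positivity of $W$ implies that $\langle F,F\rangle=0$ only if $F=0$. The monic MVOPs $P(x,n)$, $n\ge0$, are determined by
\[
\langle P(x,n),P(x,m)\rangle=\cH(n)\delta_{n,m},
\]
with $\cH(n)$ positive definite, and they satisfy
\begin{equation}\label{eq:rec}
xP(x,n)=P(x,n+1)+B(n)P(x,n)+C(n)P(x,n-1),
\end{equation}
where $C(0)=0$ and $C(n)=\cH(n)\cH(n-1)^{-1}$ for $n\geq1$, see \cite{DPS}. Every matrix polynomial of degree less than $n$ is a unique combination of $P(x,0),\dots,P(x,n-1)$ with matrix coefficients on the left. It is therefore orthogonal to $P(x,m)$ for all $m\ge n$. These standard facts are all that we take from the literature.

Given $A\in\MN$ and a scalar polynomial $v$ of degree $k$, we consider the operators $\D=\partial_x+A$ and $\D^\dagger=-\D+v'(x)$, which act from the right:
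\[
F\cdot\D=F'+FA,\qquad F\cdot\D^\dagger=-F'-FA+v'F .
\]
The hypothesis of \cite{DER} is that $\D^\dagger$ is the adjoint of $\D$, that is,
\begin{equation}\label{eq:adj}
\langle F\cdot\D,G\rangle=\langle F,G\cdot\D^\dagger\rangle
\qquad\text{for all }F,G\in\MN[x].
\end{equation}
The conclusion of \cite[Theorem 3.2]{DER} is the lowering relation
\begin{equation}\label{eq:main}
P'(x,n)+P(x,n)A=AP(x,n)+\sum_{j=-k+1}^{-1}(v'(L))_j(n)\,P(x,n+j),
\end{equation}
where $L$ is the difference operator on the right hand side of \eqref{eq:rec} and $(v'(L))_j(n)$ are the coefficients of $v'(L)$.

The idea of our proof is that the errors in the lowering relation and in the matching raising relation are, up to sign, the same polynomial. The first description of this polynomial shows that it has degree less than $n$. The second shows that it is orthogonal to every polynomial of degree less than $n$. Hence it is zero.

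The two properties of $\D$ behind this, namely that it does not raise the degree and that it satisfies \eqref{eq:adj}, are also used in \cite{DER}. They underlie the classical scalar argument from random matrix theory as well, see \cite[\S 2]{BEH} and \cite{EKR}, which is our closest precedent besides \cite{DER}. What we contribute is a more direct way of combining them in the matrix case.

This note is organized as follows. Section \ref{sec:pre} fixes the notation for difference operators. In Section \ref{sec:ladder} we prove the ladder relations, and we deduce the formula for the adjoint difference operator and the discrete string equations. In Section \ref{sec:exp} we check \eqref{eq:adj} for exponential weights. The appendix compares the proof with the earlier ones.

\section{Preliminaries}\label{sec:pre}

A difference operator $M=\sum_j A_j(n)\delta^j$, with finitely many terms, acts on the sequence $P$ from the left by
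\[
(M\cdot P)(x,n)=\sum_j A_j(n)P(x,n+j).
\]
Terms with $n+j<0$ are omitted, and their coefficients are taken to be zero. Thus $M$ is the semi-infinite block matrix with $A_j(n)$ in position $(n,n+j)$.

The recurrence \eqref{eq:rec} reads $xP=L\cdot P$, with $L=\delta+B(n)+C(n)\delta^{-1}$. Multiplication by $x$ commutes with difference operators, so $x^rP=L^r\cdot P$ for all $r\geq 0$. As $L$ is block tridiagonal and $v'$ has degree $k-1$, we obtain
\begin{equation}\label{eq:vL}
v'(x)P=v'(L)\cdot P,\qquad v'(L)=\sum_{j=-k+1}^{k-1}V_j(n)\,\delta^j ,
\end{equation}
where $V_j(n)$ is short for $(v'(L))_j(n)$.

\section{Ladder relations for a given pair of adjoint operators}\label{sec:ladder}

We split $v'(L)=M+\wM$ into a lower and an upper triangular part,
\begin{equation}\label{eq:M}
M=A+\sum_{j=-k+1}^{-1}V_j(n)\,\delta^j,\qquad
\wM=-A+\sum_{j=0}^{k-1}V_j(n)\,\delta^j .
\end{equation}
The first relation in the following theorem is \eqref{eq:main}.

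\begin{theorem}\label{thm:ladder}
Let $W$ be a matrix weight that satisfies \eqref{eq:adj}. Then its monic MVOPs satisfy the lowering and raising relations
\[
P\cdot\D=M\cdot P,\qquad P\cdot\D^\dagger=\wM\cdot P .
\]
\end{theorem}

\begin{proof}
Fix $n\geq 0$. Since $\D+\D^\dagger=v'(x)$ and $M+\wM=v'(L)$, by \eqref{eq:vL} we can define a polynomial $E$ in two ways:
\[
E=(P\cdot\D-M\cdot P)(x,n)=(\wM\cdot P-P\cdot\D^\dagger)(x,n).
\]
In the first expression the two terms $Ax^n$ cancel, so $E$ has degree less than $n$, and hence so does $E\cdot\D=E'+EA$. In the second expression, $(\wM\cdot P)(x,n)$ is a combination of the $P(x,m)$ with $m\ge n$, so it is orthogonal to $E$. Using \eqref{eq:adj} we get
\[
\langle E,E\rangle=-\langle E,P(x,n)\cdot\D^\dagger\rangle=-\langle E\cdot\D,P(x,n)\rangle=0 .
\]
Therefore $E=0$, which proves both relations.
\end{proof}

The remaining statements of this section are consequences of Theorem \ref{thm:ladder}. First we identify $\wM$ with the operator $M^\dagger$ of \cite[Corollary 3.3]{DER}. We denote the coefficients of $M$ and $\wM$ by $A_j(n)$ and $\widetilde A_j(n)$.

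\begin{corollary}\label{cor:adjoint}
Under the hypothesis of Theorem \ref{thm:ladder}, we have
\[
\widetilde A_i(n)=\cH(n)A_{-i}(n+i)^\ast\,\cH(n+i)^{-1},\qquad i,n\ge0 .
\]
In particular, $V_0(n)=A+\cH(n)A^\ast\cH(n)^{-1}$.
\end{corollary}

\begin{proof}
For $F=P(x,n+i)$ and $G=P(x,n)$, Theorem \ref{thm:ladder} turns \eqref{eq:adj} into $A_{-i}(n+i)\cH(n)=\cH(n+i)\widetilde A_i(n)^\ast$. Now take conjugate transposes.
\end{proof}

Next we recover the discrete string equations of \cite[Theorem 3.6]{DER}. As in the scalar case \cite{BEH,EKR}, they are entries of one commutation relation.

\begin{corollary}\label{cor:string}
Under the hypothesis of Theorem \ref{thm:ladder}, we have
\begin{equation}\label{eq:string}
\begin{aligned}
{}[B(n),A]&=I+V_{-1}(n)-V_{-1}(n+1), & n&\ge0,\\
[C(n),A]&=C(n)V_0(n-1)-V_0(n)C(n), & n&\ge1.
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
Applying $\D$ to $L\cdot P=xP$ and using the product rule, we find
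\[
LM\cdot P=P+x(P\cdot\D)=P+ML\cdot P .
\]
Expansions in the MVOPs are unique, so $LM-ML=I$. The $(n,n)$ block of this identity is
\[
V_{-1}(n+1)+B(n)A-V_{-1}(n)-AB(n)=I,
\]
which is the first equation. Since $M+\wM=v'(L)$ commutes with $L$, we also have $\wM L-L\wM=I$. Its $(n,n-1)$ block is
\[
(V_0(n)-A)C(n)-C(n)(V_0(n-1)-A)=0,
\]
which is the second equation.
\end{proof}

\begin{remark}
The range of $j$ in \eqref{eq:M} cannot be reduced. The trace of the first equation in \eqref{eq:string} at $n=0$ gives $\operatorname{tr}V_{-1}(1)=N$, so \eqref{eq:adj} forces $k\ge2$. If $c$ is the leading coefficient of $v'$, the outermost diagonals of $v'(L)$ are
\[
V_{k-1}(n)=cI,\qquad V_{-k+1}(n)=c\,C(n)C(n-1)\cdots C(n-k+2),
\]
and both are invertible for $n\ge k-1$.
\end{remark}

\section{Weights of exponential type}\label{sec:exp}

The motivating examples for \eqref{eq:adj} are the exponential weights of \cite[\S 4]{DER}. For completeness we verify the hypothesis for them, cf.\ \cite[Proposition 4.3]{DER}.

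\begin{proposition}
Let $v$ be a real polynomial of even degree $k\geq2$ with positive leading coefficient, and let $A,T\in\MN$ with $T$ positive definite. Then the weight
\[
W(x)=e^{-v(x)}e^{xA}Te^{xA^\ast},\qquad x\in\R,
\]
satisfies \eqref{eq:adj}.
\end{proposition}

\begin{proof}
We have $W'=AW+WA^\ast-v'W$. Hence, for $F,G\in\MN[x]$ and real $x$,
\[
(FWG^\ast)'=(F\cdot\D)\,W\,G^\ast-F\,W\,(G\cdot\D^\dagger)^\ast .
\]
The integral of the left hand side over $\R$ is zero, because $W$ decays faster than any power of $x$ at $\pm\infty$.
\end{proof}

\begin{example}
For the Hermite-type potential $v(x)=x^2+tx$, $t\in\R$, we have $v'(L)=2L+t$, and Theorem \ref{thm:ladder} gives
\begin{align*}
(P\cdot\D)(x,n)&=AP(x,n)+2C(n)P(x,n-1),\\
(P\cdot\D^\dagger)(x,n)&=2P(x,n+1)+(2B(n)+tI-A)P(x,n),
\end{align*}
in agreement with \cite[Example 3.7]{DER}.
\end{example}

\appendix
\section{Comparison with earlier proofs}

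In \cite{DER} the two ladder relations are reached in four steps.
\begin{enumerate}
\item The operator $\D$ is placed in the right Fourier algebra by means of \cite[Theorem 3.7]{CY}.
\item The polynomial $(P\cdot\D)(x,n)$ is expanded in the MVOPs, and each coefficient is written as an inner product times an inverse squared norm.
\item Each of these inner products is converted into a coefficient of $v'(L)$, using \eqref{eq:adj}, orthogonality and the symmetry of multiplication by $v'$.
\item The raising relation is deduced from the adjoint operation on the Fourier algebras and its compatibility with the generalized Fourier map, see \cite[Corollary 3.8]{CY}.
\end{enumerate}
Steps (2) and (3) reappear in \cite[\S 3]{GR}. For discrete weights, \cite[Proposition 2.7]{EMR} does without the results of \cite{CY}, but it retains step (2) and needs a second expansion for the raising relation. The scalar proof in \cite[\S 2]{BEH} passes to the orthonormal functions $h_n^{-1/2}p_ne^{-v/2}$, where $p_n$ is monic with squared norm $h_n$. It shows that differentiation has an antisymmetric matrix in that basis, and then reconstructs this matrix from one of its triangular parts.

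The proof of Theorem \ref{thm:ladder} replaces steps (1)--(4) by the evaluation of one inner product, $\langle E,E\rangle$. It involves no normalization and no squared norms, and it does not use the symmetry of $v'$. The raising relation requires no further argument, and it comes directly in terms of $A$, $B(n)$ and $C(n)$. Finally, the statement that $\D$ and $\D^\dagger$ belong to the right Fourier algebra means precisely that they act on $P$ as difference operators with finitely many terms. It is thus a consequence of the theorem, and is no longer an ingredient of the proof.

\end{document}
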